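# Optimal time-uniform error bounds for generalized density-dependent Markov chains and bursty gene regulatory networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen and Jia proved that a generalized density-dependent Markov chain (GDDMC) converges weakly to a piecewise-deterministic Markov process (PDMP) as the system size $V$ grows. We determine the order of the error, uniformly in time. Consider a bursty gene regulatory network with arbitrary Lipschitz burst rates and square-integrable burst sizes, subject only to stability at infinity. We show that the Wasserstein distance between the two models at time $t$ is $O(V^{-1}+e^{-\gamma t}V^{-1/2})$, plus the error made in discretizing the burst sizes. Both powers of $V$ are sharp. For geometric or negative binomial bursts, the distance between the stationary distributions is of exact order $V^{-1}$, unless both are the point mass at zero. For a general GDDMC with contracting drift, the time-uniform error is of order at most $V^{-1/2}$, and this is optimal even at stationarity.

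## 1 Introduction

Many proteins are produced in bursts, and two models of this phenomenon are in common use. The first is a Markov chain that counts molecules in a cell of size $V$. The second is a PDMP in which concentrations decay deterministically and jump at the bursts [8, 15]. Chen and Jia [5] placed the first model in the class of GDDMCs, which extends the density-dependent chains of Kurtz [14], and proved weak convergence to the PDMP in the Skorohod space. Assuming that feedback is weaker than degradation, they also proved exponential ergodicity of the limit and, for a single gene, weak convergence of the stationary distributions. Their limit theorems give no rate in $V$.

Related hybrid limits were established by Crudu et al. [7]. Finite-time error bounds for various hybrid approximations appear in [6, 10, 13]. More recently, Huguet [12] obtained a strong approximation with a rate, and a central limit theorem, for multiscale gene networks.

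On the long-time side, Gaillard and Herbach [9] removed the weak feedback condition from the ergodicity theorem of [5] for networks with bounded Lipschitz rates and exponential bursts. They give explicit rates and indicate further extensions, but their results concern the PDMP alone. For an unregulated gene the two stationary laws are negative binomial and gamma, and their comparison is classical [1]. For regulated networks, we know of no earlier bound on the distance between the two models that is uniform in time or applies to the stationary distributions.

In this paper we prove such bounds, with the optimal powers of $V$. Molecular fluctuations have size $V^{-1/2}$, and for general GDDMCs this is the true order of the error. Our main result, Theorem 3.3, shows that for gene regulatory networks this part of the error dies out exponentially fast and leaves an error of order $V^{-1}$. The strength of the feedback is unrestricted. The burst rates may vanish, be unbounded or fail to be differentiable, and the burst sizes need not have densities.

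The main new ingredient is the observation that the generators of two different genes commute up to an operator containing no derivatives. It implies that the stationary law has bounded variation in logarithmic coordinates, which permits an integration by parts in the leading error term. We combine it with three known tools: the coupling of jumps used in [3, 5, 9], the weak Harris theorem of Hairer, Mattingly and Scheutzow [11], and Barbour's comparison of generators [2]. Following Braverman [4], we make this comparison by interpolating functions attached to the discrete chain.

Section 2 describes the models and Section 3 states four theorems. Sections 4 and 5 apply them to a single gene and to networks. Sections 6–9 contain the proofs.

## 2 Model

Let $E=\mathbb R_+^d$ and $E_V=V^{-1}\mathbb N^d$, where $V\ge1$. A GDDMC is a Markov chain $X_V$ on $E_V$ with generator
$$\mathcal A_Vf(x)=\sum_{m\in\mathbb Z^d\setminus\{0\}}V\beta^V_m(x)\big[f(x+\tfrac mV)-f(x)\big]+\mathcal B_Vf(x),$$
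$$\mathcal B_Vf(x)=\sum_{i=1}^Nc_i(x)\int[f(x+y)-f(x)]\,\mu_i^V(dy).$$
The reaction rates $\beta_m^V\ge0$ vanish for transitions that would leave $E_V$, and we put $F^V=\sum_m m\beta_m^V$. The burst rates $c_i:E\to\mathbb R_+$ are Lipschitz, and each $\mu_i^V$ is a probability measure on $E_V$.

The limit process is the PDMP $X$ with generator
$$\mathcal Af=F\cdot\nabla f+\mathcal Bf,\qquad \mathcal Bf(x)=\sum_{i=1}^Nc_i(x)\int[f(x+y)-f(x)]\,\mu_i(dy).$$
Here $F$ is Lipschitz, its flow $\phi_t$ preserves $E$, and each $\mu_i$ is a probability measure on $E\setminus\{0\}$ with finite mean. This process is nonexplosive [5, Theorem 3.3]. We realize the bursts of type $i$ by thinning: a point $(t,u,y)$ of a Poisson random measure with intensity $dt\,du\,\mu_i(dy)$ causes a jump $y$ if $u\le c_i(X(t-))$. The same applies to $X_V$. The two semigroups are denoted by $P_t$ and $P_t^V$.

Put $U(x)=1+|x|$. For a function $g$ on $E$ or $E_V$, let
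$$\|g\|_U=\sup_x\frac{|g(x)|}{U(x)},\qquad [g]=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|\,(U(x)+U(y))}.$$
Let $W$ be the $L^1$-Wasserstein distance, so that $W(\nu,\nu')$ is the supremum of $|\nu(f)-\nu'(f)|$ over 1-Lipschitz $f$. Let $\zeta(\nu,\nu')$ be the same supremum over $[f]\le1$. We measure the discretization of the burst sizes by
$$\varepsilon_V=\max_i\zeta(\mu_i^V,\mu_i).$$

**Assumption 2.1.**

(A1) The $\mu_i$ have finite second moments and $\varepsilon_V\to0$. For some constant $K$ and all $x\in E_V$,
$$\sum_m|m|^2\beta_m^V(x)\le KU(x),\qquad |F^V(x)-F(x)|\le KV^{-1/2}U(x).$$

(A2) For some inner product on $\mathbb R^d$ and some $r>0$, we have $\langle F(x)-F(y),x-y\rangle_*\le-r|x-y|_*^2$ on $E$.

(A3) There is a symmetric matrix $S$, with $x^TSx>0$ on $E\setminus\{0\}$, such that
$$\limsup_{|x|\to\infty}\frac{x^TSb(x)}{|x|^2}<0,\qquad\text{where } b(x)=F(x)+\sum_ic_i(x)\int y\,\mu_i(dy).$$

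The dissipative condition of [5, Theorem 3.4] implies (A2) and (A3) with $S=I$. Unlike that condition, Assumption 2.1 does not restrict the Lipschitz constants of the $c_i$. If $c_i(x)=o(|x|)$ for all $i$, then (A3) follows from (A2).

**Definition 2.2.** A *network* is a GDDMC with $N=d$ in which the only reactions are degradations, $\beta^V_{-e_i}(x)=r_ix_i$ with $r_i>0$, and bursts of type $i$ are multiples of $e_i$. Thus $F_i(x)=-r_ix_i$. We regard $\mu_i$ and $\mu_i^V$ as laws on $\mathbb R_+$, and write $\bar\mu_i$ for the mean of $\mu_i$. The network is *stable* if the $\mu_i$ have finite second moments, $\varepsilon_V\to0$, and for some $w_1,\dots,w_d>0$,
$$\limsup_{|x|\to\infty}\frac1{|x|}\sum_iw_i\big(\bar\mu_ic_i(x)-r_ix_i\big)<0.\tag{2.1}$$

A stable network satisfies Assumption 2.1 with $r=\min_i r_i$ and $S=ww^T$. Condition (2.1) holds whenever the $c_i$ are bounded. It also holds, with all $w_i=1$, under the dissipative condition of [5].

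Throughout, $C$ and $\gamma$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on the model, and not on $V$, $t$, the initial state or the test function. We do not optimize them.

## 3 Results

We first give a quantitative form of the limit theorem of [5] on bounded time intervals. Its proof is a standard Gronwall argument, and related estimates are in [6, 10, 12]. Let $W_0$ be the Wasserstein distance for the cost $1\wedge|x-y|$, which metrizes weak convergence. Put $\tau_R=\inf\{t:|X(t)|>R\}$ and
$$e_V(R)=\sup_{x\in E_V,\,|x|\le R+1}\Big\{|F^V(x)-F(x)|+\Big(\frac1V\sum_m|m|^2\beta_m^V(x)\Big)^{1/2}\Big\}+R\max_iW_0(\mu_i^V,\mu_i).$$

**Theorem 3.1.** Suppose that $X_V$ is nonexplosive, and let $\nu_V$ and $\nu$ be the initial laws. There is a coupling such that, for all $T,R\ge1$,
$$\mathbb E\Big[1\wedge\sup_{t\le T\wedge\tau_R}|X_V(t)-X(t)|\Big]\le e^{CT}\big(W_0(\nu_V,\nu)+e_V(R)\big).$$
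In particular, $X_V\Rightarrow X$ in $D(\mathbb R_+,E)$ if $\nu_V\Rightarrow\nu$ and $e_V(R)\to0$ for every $R$.

The proof is in Section 6. Compared with [5, Theorem 3.5], infinitely many reactions are allowed, and weak convergence of the burst laws replaces the local limit condition imposed there. The next theorem removes the time horizon.

**Theorem 3.2.** Under Assumption 2.1, $X$ has a unique stationary distribution $\pi$, and $W(\delta_xP_t,\pi)\le CU(x)e^{-\gamma t}$. For all large $V$, all $t\ge0$, and all laws $\nu_V$ on $E_V$ and $\nu$ on $E$ with finite second moments,
$$W(\nu_VP_t^V,\nu P_t)\le C\nu_V(U^2)\big(V^{-1/2}+\varepsilon_V\big)+Ce^{-\gamma t}\zeta(\nu_V,\nu).\tag{3.1}$$
Moreover, $X_V$ has a stationary distribution, and every such distribution $\pi_V$ satisfies $W(\pi_V,\pi)\le C(V^{-1/2}+\varepsilon_V)$.

The proof is in Section 7. The ergodicity statement overlaps with [9] and serves here as a tool. We now state the main theorem.

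**Theorem 3.3.** For a stable network and all large $V$, the chain $X_V$ has a unique stationary distribution $\pi_V$, and
$$W(\pi_V,\pi)\le C\big(V^{-1}+\varepsilon_V\big).\tag{3.2}$$
Moreover, for all $x\in E_V$ and $t\ge0$,
$$W(\delta_xP_t^V,\delta_xP_t)\le CU(x)^{5/2}\big(V^{-1}+\varepsilon_V+e^{-\gamma t}V^{-1/2}\big).\tag{3.3}$$

The proof is in Section 8. The last theorem shows that none of these powers of $V$ can be improved.

**Theorem 3.4.**

(a) For a stable network with $c_i(0)>0$ for some $i$, we have $\liminf_{V\to\infty}V\,W(\pi_V,\pi)\ge1/4$. If all $c_i(0)$ vanish, then $\pi_V=\pi=\delta_0$ for large $V$.

(b) For a stable network, $t>0$, and points $x_V\in E_V$ converging to some $x\neq0$,
$$\liminf_{V\to\infty}V^{1/2}\,W(\delta_{x_V}P_t^V,\delta_{x_V}P_t)>0.$$

(c) There is a GDDMC satisfying Assumption 2.1, with $F(x)=-x$ and $\varepsilon_V=O(V^{-1})$, for which $\liminf_{V\to\infty} V^{1/2}\,W(\pi_V,\pi)>0$.

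The proof is in Section 9.

## 4 Application to a single gene

The burst laws considered in [5] are
$$\mu^V(\{m/V\})=\frac{(\alpha)_m}{m!}p_V^m(1-p_V)^\alpha,\qquad p_V=\frac V{V+\lambda},\qquad \mu(dy)=\frac{\lambda^\alpha}{\Gamma(\alpha)}y^{\alpha-1}e^{-\lambda y}dy,\tag{4.1}$$
with $\alpha,\lambda>0$. The case $\alpha=1$ gives geometric and exponential bursts.

**Lemma 4.1.** The laws (4.1) satisfy $\zeta(\mu^V,\mu)\le C/V$.

*Proof.* Let $[g]\le1$ and $g(0)=0$, so that $|g(y)|\le y(2+y)$. Put $u_m=\mu^V(\{m/V\})$ and $v_m=\mu[m/V,(m+1)/V)$. Then $|\sum_m v_mg(m/V)-\mu(g)|\le C/V$. For $m\ge1$, Stirling's formula gives $|\log(u_m/v_m)|\le C(m^{-1}+V^{-1}+mV^{-2})$. Since $|u-v|\le(u+v)|\log(u/v)|$,
$$\sum_{m\ge1}|g(\tfrac mV)|\,|u_m-v_m|\le\frac CV\sum_{m\ge1}(u_m+v_m)(1+\tfrac mV)^4\le\frac CV.\qquad\square$$

Theorems 3.3 and 3.4 now give the following.

**Corollary 4.2.** Consider one gene with degradation rate $r$, burst laws (4.1), and a Lipschitz burst rate $c$. If $c(0)>0$ and $\limsup_{x\to\infty}c(x)/x<r\lambda/\alpha$, then $W(\pi_V,\pi)\asymp V^{-1}$.

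For $\alpha=1$, convergence without a rate was proved in [5, Theorem 4.5] under the stronger condition that the Lipschitz constant of $c$ is less than $r\lambda$.

**Remark 4.3.** The rate $V^{-1}$ can fail if the gene also produces single molecules. Take $\beta_1^V=1$, $\beta_{-1}^V(x)=x$, $c\equiv a\in(0,1)$ and $\alpha=\lambda=1$. Then $\pi$ is supported on $[1,\infty)$. The stationary copy number is a sum of independent variables $N_1+N_2$, where $N_1$ is Poisson with mean $V$ and $N_2$ is negative binomial with parameters $a$ and $p_V$. Testing with $(1-x)^+$ gives
$$W(\pi_V,\pi)\ge V^{-1/2}\,\mathbb P(N_1\le V-2\sqrt V)\,\mathbb P(N_2\le\sqrt V)\asymp V^{-(1+a)/2}.$$

## 5 Application to gene regulatory networks

In [5, Section 5], gene $i$ has a set $E_i$ of activators and a set $I_i$ of inhibitors, and its burst rate is
$$c_i(x)=\frac{s_i+\sum_{j\in E_i}x_j^{h_{ji}}}{1+\sum_{j\in E_i}x_j^{h_{ji}}+\sum_{j\in I_i}x_j^{k_{ji}}}.$$
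These functions are bounded, and they are Lipschitz when the Hill exponents are at least one.

**Corollary 5.1.** Suppose that all Hill exponents are at least one, some $s_i$ is positive, and the burst laws have the form (4.1), with parameters depending on the gene. Then, for every network topology, $W(\pi_V,\pi)\asymp V^{-1}$ and, for large $V$,
$$W(\delta_xP_t^V,\delta_xP_t)\le CU(x)^{5/2}\big(V^{-1}+e^{-\gamma t}V^{-1/2}\big).$$

Thus the stationary copy numbers can be coupled with $V$ times the stationary PDMP state so that the expected discrepancy is a bounded number of molecules. This includes bistable networks such as the toggle switch.

**Remark 5.2.** The Lipschitz condition cannot be dropped. Take two genes with $r_1=r_2=1$, geometric bursts with $\lambda=1$, $c_1\equiv a$, and $c_2(x)=H(x_1)$, where $H(x)=x^h/(1+x^h)$ and $a+h<1$.

Under $\pi$, the first coordinate is a gamma variable $G$ with shape $a$. Under $\pi_V$, it has the law of $N/V$, where $N$ given $G$ is Poisson with mean $VG$. The stationary means of the second coordinate are $\mathbb EH(G)$ and $\mathbb EH(N/V)$. By concavity, $H(G)-\mathbb E[H(N/V)\mid G]\ge0$. This difference is of order $V^{-h}$ on $\{1/2\le VG\le1\}$, an event of probability of order $V^{-a}$. Hence $W(\pi_V,\pi)\ge C^{-1}V^{-a-h}$.

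We use second moments of the burst sizes in the proofs below, but we do not claim that they are necessary.

## 6 Proof of Theorem 3.1

Couple the initial states optimally for $W_0$, and let $\Gamma_i$ be a $W_0$-optimal coupling of $\mu_i^V$ and $\mu_i$. Drive the type $i$ bursts of both processes by one Poisson random measure with intensity $dt\,du\,\Gamma_i(dy',dy)$. With $\Xi=X_V-X$,
$$\Xi(t)=\Xi(0)+\int_0^t[F^V(X_V(s))-F(X(s))]\,ds+M(t)+\sum_{s\le t}Z(s),$$
where $M$ is the compensated sum of the reaction jumps and $Z(s)$ is the difference between the bursts at time $s$.

Let $\sigma$ be the minimum of $\tau_R$ and the first time that $|\Xi|\ge1$. Put $H(t)=1\wedge\sup_{s\le t\wedge\sigma}|\Xi(s)|$, so that $H(T)$ is the variable to be estimated. Before $\sigma$ we have $|X_V|\le R+1$ and $|\Xi(s)|\le H(s)$. Doob's inequality gives $\mathbb E\sup_{s\le T\wedge\sigma}|M(s)|\le2\sqrt T\,e_V(R)$.

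Before $\sigma$, the compensator of $\sum_s 1\wedge|Z(s)|$ increases at rate at most
$$\sum_i\big(|c_i(X_V)-c_i(X)|+c_i(X)W_0(\mu_i^V,\mu_i)\big)\le C\big(H(s)+e_V(R)\big).$$
The drift term obeys the same bound. Therefore, for $t\le T$,
$$\mathbb EH(t)\le W_0(\nu_V,\nu)+CTe_V(R)+C\int_0^t\mathbb EH(s)\,ds,$$
and Gronwall's inequality gives the estimate. Weak convergence follows because $\tau_R\to\infty$ almost surely. $\square$

## 7 Proof of Theorem 3.2

From now on, Assumption 2.1 is in force and $V$ is large. The second moments of the $\mu_i^V$ are then bounded uniformly in $V$. The definitions give
$$|\mathcal B_Vg-\mathcal Bg|\le C\varepsilon_V[g]U^2,\qquad |\mathcal Bg(x)-\mathcal Bg(x')|\le C[g]\,|x-x'|\,U(x)^2\quad(|x-x'|\le\sqrt d).\tag{7.1}$$
The second bound also holds for $\mathcal B_V$. Let $\Lambda(x)=1+x^TSx$, which is comparable to $U^2$ on $E$.

**Lemma 7.1.** There are $\kappa,K_0>0$ such that $P_t\Lambda\le e^{-\kappa t}\Lambda+K_0$, and likewise for $P_t^V$. In particular,
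$$P_tU^k\le CU^k,\qquad P_t^VU^k\le CU^k,\qquad k=1,2.\tag{7.2}$$
The chain is nonexplosive and has a stationary distribution. Every stationary distribution of either process gives $\Lambda$ mean at most $K_0$.

*Proof.* Direct computation gives $\mathcal A\Lambda=2x^TSb+O(U)$ and
$$\mathcal A_V\Lambda=2x^TSb+O(U)+O\big((V^{-1/2}+\varepsilon_V)U^2\big).$$
By (A3), both are at most $\kappa(K_0-\Lambda)$ for suitable constants. Dynkin's formula with localization gives nonexplosion and the first bound, and Jensen's inequality gives (7.2) for $k=1$.

The sublevel sets of $\Lambda$ in $E_V$ are finite, so the Krylov–Bogoliubov argument gives a stationary law. If $\nu$ is stationary, then $\nu(\Lambda\wedge n)\le\nu((e^{-\kappa t}\Lambda+K_0)\wedge n)$. Let $t\to\infty$ and then $n\to\infty$. $\square$

The bound (7.2) supplies the integrability needed in the later uses of Dynkin's formula. The next lemma is the weak Harris theorem of [11]. We include the short proof because the uniformity of its constants matters.

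**Lemma 7.2.** Let $P$ be a Markov kernel with $P\Lambda\le\Lambda/4+K_0$. Let $\ell(x,x')\in[0,1]$ and $\alpha<1$. Suppose that whenever $\ell(x,x')<1$ or $\Lambda(x)+\Lambda(x')\le8K_0$, there is a coupling $(Y,Y')$ of $\delta_xP$ and $\delta_{x'}P$ with $\mathbb E\ell(Y,Y')\le\alpha\ell(x,x')$. Then there are $\omega>0$ and $q<1$, depending only on $K_0$ and $\alpha$, with the following property. If
$$|g(x)-g(x')|\le\rho(x,x'):=\big(\ell(x,x')(1+\omega\Lambda(x)+\omega\Lambda(x'))\big)^{1/2}$$
for all $x,x'$, then $|Pg(x)-Pg(x')|\le q\rho(x,x')$ for all $x,x'$.

*Proof.* Put $s=\Lambda(x)+\Lambda(x')$ and choose $\omega$ with $\alpha(1+2\omega K_0)<1$. For any coupling, the Cauchy–Schwarz inequality gives
$$(\mathbb E\rho(Y,Y'))^2\le\mathbb E\ell(Y,Y')\,\big(1+\omega(s/4+2K_0)\big).$$
In the two stated cases, this is at most $\alpha(1+2\omega K_0)\rho(x,x')^2$. Otherwise $\ell(x,x')=1$ and $s>8K_0$, and it is at most $1+\omega s/2\le\frac{1+4\omega K_0}{1+8\omega K_0}\rho(x,x')^2$. $\square$

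**Lemma 7.3.** For every 1-Lipschitz $f$,
$$|P_tf(x)-P_tf(x')|\le Ce^{-\gamma t}(U(x)+U(x')),\qquad [P_tf]\le Ce^{-\gamma t}.\tag{7.3}$$
For a stable network, the same bounds hold for $P_t^V$, uniformly in large $V$.

*Proof.* We treat both cases together. For the network chain, let $|\cdot|_*$ be the $\ell^1$ norm and $r=\min_i r_i$.

Run two copies $Y,Y'$ from $x,x'$ with the same Poisson measures for the bursts. For the chain, also pair off $V\min(Y_i,Y_i')$ molecules of each type $i$, and let paired molecules die together. Let $\tau$ be the first time that a burst occurs in only one copy. Before $\tau$, the distance $|Y-Y'|_*$ never increases and has drift at most $-r|Y-Y'|_*$. Hence
$$\mathbb E\big[|Y_s-Y_s'|_*^k;\,s<\tau\big]\le e^{-rs}|x-x'|_*^k,\qquad k=1,2.\tag{7.4}$$
The hazard rate of $\tau$ is $\sum_i|c_i(Y)-c_i(Y')|\le C|Y-Y'|$. Thus $\mathbb P(\tau<\infty)\le C_1|x-x'|_*$ for some $C_1>0$. By (7.2), (7.4) and the Cauchy–Schwarz inequality, for every measurable $\varphi\ge0$,
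$$\mathbb E\big[\varphi(\tau)(U(Y_\tau)+U(Y'_\tau));\,\tau<\infty\big]\le C|x-x'|(U(x)+U(x'))\int_0^\infty\varphi(s)e^{-rs/2}ds.\tag{7.5}$$

We apply Lemma 7.2 at a large fixed time $t_0$, with $\ell(x,x')=1\wedge4C_1|x-x'|_*$. If $\ell(x,x')<1$, then
$$\mathbb E\ell(Y_{t_0},Y'_{t_0})\le(e^{-rt_0}+\tfrac14)\,\ell(x,x')\le\tfrac12\ell(x,x').$$

Suppose instead that $\ell(x,x')=1$ and $\Lambda(x)+\Lambda(x')\le8K_0$. In the absence of bursts, both copies stay in a fixed bounded set, on which all $c_i\le C_2$. With probability $p=e^{-NC_2t_0}$, the Poisson measures have no point with $t\le t_0$ and $u\le C_2$. This event is independent of the deaths, and on it there are no bursts. Conditionally on it, the mean of $\ell(Y_{t_0},Y'_{t_0})$ is at most $4C_1e^{-rt_0}|x-x'|_*\le1/2$ for large $t_0$. So the unconditional mean is at most $1-p/2$.

None of these constants depends on $V$. Since $|x-x'|\le C\rho(x,x')$ and $\rho(x,x')\le C(U(x)+U(x'))$, iterating Lemma 7.2 gives the first bound in (7.3) at multiples of $t_0$. By (7.2) it extends to all $t$.

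Finally, the strong Markov property gives
$$P_tf(x)-P_tf(x')=\mathbb E[f(Y_t)-f(Y_t');\,t<\tau]+\mathbb E[P_{t-\tau}f(Y_\tau)-P_{t-\tau}f(Y'_\tau);\,\tau\le t].$$
Estimate the first term by (7.4). Estimate the second by the bound just proved and (7.5), with $\varphi(s)=e^{-\gamma(t-s)}1_{\{s\le t\}}$. After decreasing $\gamma$, this gives the second bound in (7.3). $\square$

*Proof of Theorem 3.2.* By (7.2) and (7.3), $\delta_xP_t$ is Cauchy for $W$ as $t\to\infty$. Its limit $\pi$ does not depend on $x$, and the convergence has the stated speed. The limit is stationary because $P_sf$ is continuous for Lipschitz $f$. It is the only stationary law because it attracts every $\delta_x$.

Fix a 1-Lipschitz $f$ and put $g_u=P_uf$. By (7.3) and conditioning on the first burst, $g$ is locally Lipschitz in $(u,x)$ and satisfies $\partial_ug=\mathcal Ag$ almost everywhere. Let $\varrho$ be a smooth probability density with compact support in $(0,1)^d$. Put $\eta=V^{-1/2}$, and for any function $g$ write
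$$\bar g(x)=\int g(x+\eta z)\varrho(z)\,dz.$$
Then $[\bar g]\le C[g]$, $|\bar g-g|\le C\eta[g]U$ and $|\nabla^2\bar g|\le C[g]U/\eta$. It follows that
$$|\bar g(x+z)-\bar g(x)-z\cdot\nabla\bar g(x)|\le C[g]U(x)|z|^2/\eta\qquad(x,\,x+z\in E),$$
by Taylor's formula if $|z|\le1$, and from the bound on $[\bar g]$ otherwise. With (A1) and (7.1), this yields
$$|\mathcal A_V\bar g-\mathcal A\bar g|\le C[g]U^2\big(V^{-1/2}+(V\eta)^{-1}+\varepsilon_V\big)\quad\text{on }E_V.$$

The functions $\mathcal A\bar g(x)$ and $\overline{\mathcal Ag}(x)$ differ only in that $F$ and $c_i$ are evaluated at $x$ in the first and at $x+\eta z$ in the second. Hence $|\mathcal A\bar g-\overline{\mathcal Ag}|\le C\eta[g]U$. Dynkin's formula, (7.2) and (7.3) now give
$$|P_t^V\bar f(x)-\bar g_t(x)|=\Big|\int_0^tP_s^V\big(\mathcal A_V\bar g_{t-s}-\overline{\mathcal Ag_{t-s}}\big)(x)\,ds\Big|\le CU(x)^2(V^{-1/2}+\varepsilon_V).$$
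Removing the bars on the left costs at most $C\eta U(x)$. Integrate against $\nu_V$ and use $|\nu_V(g_t)-\nu(g_t)|\le[g_t]\,\zeta(\nu_V,\nu)$ to obtain (3.1). For the last assertion, take $\nu_V=\pi_V$ and $\nu=\pi$, use Lemma 7.1, and let $t\to\infty$. $\square$

## 8 Proof of Theorem 3.3

Consider a stable network. Write $\mathcal A=\sum_i\mathcal A_i$, where
$$\mathcal A_i=-r_iD_i+c_iJ_i,\qquad D_i=x_i\partial_i,\qquad J_ig(x)=\int[g(x+ye_i)-g(x)]\,\mu_i(dy).$$
For nonsmooth functions, $\partial_i$ means the left derivative, and $D_ig=0$ where $x_i=0$. Let $\Theta_h=\Theta_h^i$ be the map that multiplies the $i$th coordinate by $e^h$. The flow $\phi_t$ is linear, and $X(t)\ge\phi_tX(0)$ coordinatewise.

We first show that $P_t$ almost commutes with translations and dilations, in weighted total variation.

**Lemma 8.1.** Let $\psi$ be measurable with $\|\psi\|_U\le1$. For $t\ge0$, $|h|\le1$ and $x,x+v\in E$,
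$$|P_t\psi(x+v)-\mathbb E_x\psi(X(t)+\phi_tv)|\le C|v|\,(U(x)+U(x+v)),\tag{8.1}$$
$$|P_t\psi(\Theta_hx)-P_t(\psi\circ\Theta_h)(x)|\le C(1+t)|h|\,U(x)^2.\tag{8.2}$$

*Proof.* Use the coupling of Lemma 7.3 with $x'=x+v$. On $\{t<\tau\}$ we have $Y_t'=Y_t+\phi_tv$. So the left side of (8.1) is at most $C\,\mathbb E[U(Y_t)+U(Y_t')+|v|;\,\tau\le t]$. Now apply (7.2) at time $\tau$, followed by (7.5).

For (8.2), suppose first that $t\le1$ and that $\psi$ and all $c_j$ belong to $C_b^2(E)$. Then $\mathcal B$ is bounded on $C_b^2$, and composition with $\phi_t$ is a contraction of $C_b^2$. Iterating Duhamel's formula shows that $P_t\psi\in C_b^2$ and $\partial_tP_t\psi=\mathcal AP_t\psi$. Dynkin's formula for the function $(s,x)\mapsto\mathcal A_iP_{t-s}\psi(x)$ gives
$$P_t\mathcal A_i\psi-\mathcal A_iP_t\psi=\sum_{j\ne i}\int_0^tP_s(\mathcal A_j\mathcal A_i-\mathcal A_i\mathcal A_j)P_{t-s}\psi\,ds.\tag{8.3}$$
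For $j\ne i$, each of $D_j,J_j$ commutes with each of $D_i,J_i$. Therefore
$$(\mathcal A_j\mathcal A_i-\mathcal A_i\mathcal A_j)g=r_i(D_ic_j)J_jg-r_j(D_jc_i)J_ig+R_{ji}g-R_{ij}g,$$
where
$$R_{ji}g(x)=c_j(x)\int[c_i(x+ye_j)-c_i(x)]\,J_ig(x+ye_j)\,\mu_j(dy).$$
No derivative of $g$ appears. Each of the four terms is bounded by $C\|g\|_UU^2$, and so is $c_iJ_ig$. Substituting $\mathcal A_i=-r_iD_i+c_iJ_i$ on the left of (8.3), we obtain
$$|D_iP_t\psi-P_tD_i\psi|\le C\|\psi\|_UU^2.$$
Since $t\le1$, the constant, including the moment bounds used, depends only on the $r_j$, the second moments of the $\mu_j$, and upper bounds for the values $c_j(0)$ and the Lipschitz constants of the $c_j$. Integrating the derivative of $a\mapsto P_t(\psi\circ\Theta_{h-a})(\Theta_ax)$ from $0$ to $h$ proves (8.2) in this case.

For general Lipschitz rates, mollify $c_j\wedge n$ at scale $1/n$ as in Section 7. The resulting rates lie in $C_b^2$, give a constant $C$ independent of $n$, and converge locally uniformly to $c_j$. When driven by the same Poisson measures, the approximating processes agree with $X$ on $[0,1]$ with probability tending to one. Thus (8.2) passes to the limit. It bounds the weighted total variation norm of a difference of two measures, so it extends from $C_b^2$ to measurable $\psi$.

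For $t>1$, put $n=\lceil t\rceil$, $P=P_{t/n}$ and $\mathsf Tg=g\circ\Theta_h$. The result follows from (7.2) and the identity
$$\mathsf TP^n-P^n\mathsf T=\sum_{k=0}^{n-1}P^k(\mathsf TP-P\mathsf T)P^{n-1-k}.\qquad\square$$

The next lemma is the key regularity estimate. We use the following fact: a finite measure on $\mathbb R^n$ whose small translates converge to it in total variation is absolutely continuous, since it is the limit in total variation of its mollifications.

**Lemma 8.2.** For every $i$, every $|h|\le1$ and every measurable $\psi$,
$$|\pi(\psi\circ\Theta^i_h)-\pi(\psi)|\le C|h|\,\|\psi\|_U.$$

*Proof.* The process never leaves the set $\{x_j>0\}$, so the restriction of $\pi$ to this set is invariant. By uniqueness, $\pi(x_j>0)\in\{0,1\}$. Let $I$ be the set of $j$ for which this probability is one.

In the stationary process, the coordinates outside $I$ vanish identically, and their dilations act trivially. The other coordinates form a stationary version of the network on the corresponding face of $E$. This smaller network satisfies (2.1), because the omitted terms are nonnegative on the face. The lemma is trivial if $I$ is empty. We may therefore assume that $\pi((0,\infty)^d)=1$.

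We next prove exponential mixing in weighted total variation. Since $\delta_0P_t\Rightarrow\pi$, there is $t_1$ such that the restriction $\lambda$ of $\delta_0P_{t_1}$ to $(0,\infty)^d$ has mass $p>0$. Dilations fix the origin, so (8.2) shows that small dilations of $\lambda$ converge to $\lambda$ in total variation. In logarithmic coordinates these are translations. Hence $\lambda$ is absolutely continuous, and its ordinary translates are also continuous in total variation.

By (8.1) with $x=0$, there is then $a>0$ such that $\delta_vP_{t_1}\wedge\lambda$ has mass at least $3p/4$ whenever $|v|\le a$. Any two such laws $\delta_vP_{t_1}$ have a common part of mass at least $p/2$.

Choose $t_2$ such that $e^{-\kappa t_2}\le1/4$ and $|\phi_{t_2}x|\le a$ on $\{\Lambda\le8K_0\}$. From any point of this set, the probability of no burst up to time $t_2$ is at least some $p'>0$. Put $P=P_{t_1+t_2}$. For $x,x'$ in this set, $\delta_xP$ and $\delta_{x'}P$ have a common part of mass at least $pp'/2$. Lemma 7.2 with $\ell(x,x')=1_{\{x\ne x'\}}$ gives
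$$\|P^n\psi-\pi(\psi)\|_U\le Cq^n\|\psi\|_U.\tag{8.4}$$

Let $\pi_h$ be the image of $\pi$ under $\Theta_h$. By stationarity, (8.2) and $\pi(U^2)<\infty$,
$$|\pi_h(Pg)-\pi_h(g)|=\big|\pi\big((Pg)\circ\Theta_h-P(g\circ\Theta_h)\big)\big|\le C|h|\,\|g\|_U.$$
Apply this to $g=P^n\psi-\pi(\psi)$ and sum over $n\ge0$. By (8.4), the differences on the left telescope to $\pi(\psi)-\pi_h(\psi)$, and the bounds on the right sum to at most $C|h|\|\psi\|_U$. $\square$

**Lemma 8.3.** Suppose that $\|\psi\|_U<\infty$ and that $\psi$ is continuous and piecewise $C^1$ in $x_i$, with $\|\partial_i\psi\|_U<\infty$. Then
$$|\pi(D_i\psi)|\le C\|\psi\|_U,\tag{8.5}$$
$$|P_sD_i\psi(x)|\le C(1+s)U(x)^2\|\psi\|_U+x_ie^{-r_is}P_s|\partial_i\psi|(x),\tag{8.6}$$
where the last term is zero if $x_i=0$.

*Proof.* For (8.5), divide by $|h|$ in Lemma 8.2 and let $h\uparrow0$. For (8.6), combine (8.1) and (8.2) with $v=\Theta_hx-x$:
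$$\big|\mathbb E_x\big[\psi(\Theta_hX(s))-\psi\big(X(s)+(e^h-1)x_ie^{-r_is}e_i\big)\big]\big|\le C(1+s)|h|U(x)^2\|\psi\|_U.$$
Again divide by $|h|$ and let $h\uparrow0$. Both limits are justified by dominated convergence and the second moment bounds. $\square$

We now compare the generators. For $g$ on $E_V$, let $\Pi g$ be its multilinear interpolation. Equivalently, $\Pi g(x)=\mathbb Eg(\xi_x)$, where $\xi_x$ rounds the coordinates of $x$ independently, and without bias, to neighboring lattice points. Put $\Delta_ig(x)=V[g(x+e_i/V)-g(x)]$. The partial derivatives of $\Pi g$ are averages of these differences, so $[\Pi g]\le C[g]$.

Fix $i$. For $x_i>0$, write $Vx_i=k+\theta$ with $k\in\mathbb N$ and $0<\theta\le1$. For $x_i=0$, take $k=\theta=0$. Let $a_k$ be the value of $\Pi\Delta_ig$ at the point obtained from $x$ by replacing $x_i$ with $k/V$, and set $a_{-1}=a_0$. Define
$$\psi_i(x)=\frac1{2V}\Big[(1-\theta)^2a_{k-1}+\big(1-(1-\theta)^2\big)a_k\Big].$$
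This function is continuous and piecewise polynomial, and
$$\|\psi_i\|_U\le C[g]/V,\qquad \partial_i\psi_i=(1-\theta)(a_k-a_{k-1}).\tag{8.7}$$
In particular, $\psi_i$ satisfies the hypotheses of Lemma 8.3 when $[g]<\infty$.

**Lemma 8.4.** If $[g]<\infty$, then on $E$,
$$\Big|\mathcal A\Pi g-\Pi\mathcal A_Vg+\sum_ir_iD_i\psi_i\Big|\le C[g]\,(V^{-1}+\varepsilon_V)\,U^2.$$

*Proof.* The burst parts are $\mathcal B\Pi g(x)$ and $\mathbb E\,\mathcal B_V\Pi g(\xi_x)$. Since $|\xi_x-x|\le\sqrt d/V$, their difference has the required size by (7.1).

Now consider the degradation of gene $i$, omitting the factor $r_i$. Its contributions to $\mathcal A\Pi g$ and to $\Pi\mathcal A_Vg$ are, respectively,
$$-\frac{k+\theta}V\,a_k\qquad\text{and}\qquad-\frac{(1-\theta)k\,a_{k-1}+\theta(k+1)\,a_k}V.$$
Their difference is
$$-\frac kV(1-\theta)(a_k-a_{k-1})=-D_i\psi_i+\frac{\theta(1-\theta)}V(a_k-a_{k-1}).$$
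The last term is bounded by $C[g]U/V$. $\square$

The next lemma is needed only for the time-dependent estimate.

**Lemma 8.5.** Let $f$ be 1-Lipschitz, let $g_u=P_u^Vf$, and let $\psi_{i,u}$ be the function $\psi_i$ constructed from $g_u$. For $u>0$ and $x_i>0$,
$$|\partial_i\psi_{i,u}(x)|\le Ce^{-\gamma u}(1+u^{-1/2})(Vx_i)^{-1/2}U(x)^2.$$

*Proof.* Let $Q_s$ be the semigroup of the chain without bursts. Fix $x\in E_V$ and $0<s\le1$, and put $n=Vx_i$ and $p=e^{-r_is}$. Let $B\le x$ be the state of this pure death chain at time $s$. Its coordinates are independent, and $VB_i$ is binomial with parameters $n$ and $p$. Conditioning on the survival of two additional molecules gives
$$\Delta_iQ_sg(x+e_i/V)-\Delta_iQ_sg(x)=p^2\,\mathbb E[\Delta_ig(B+e_i/V)-\Delta_ig(B)].$$
The binomial probabilities $b_l$ are unimodal, and they satisfy the standard bound
$$\max_lb_l\le C(1+np(1-p))^{-1/2}\le C((n+1)s)^{-1/2}.\tag{8.8}$$
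Hence $\sum_l|b_l-b_{l-1}|=2\max_l b_l$, and summation by parts yields
$$|\Delta_iQ_sg(x+e_i/V)-\Delta_iQ_sg(x)|\le C((n+1)s)^{-1/2}\max_{y\le x+e_i/V}|\Delta_ig(y)|.\tag{8.9}$$

With $s_0=u\wedge1$, the backward equation gives
$$g_u=Q_{s_0}g_{u-s_0}+\int_0^{s_0}Q_s\mathcal B_Vg_{u-s}\,ds.$$
By Lemma 7.3 and (7.1), we have $|\Delta_ig_v|+|\Delta_i\mathcal B_Vg_v|\le Ce^{-\gamma v}U^2$ for all $v\geq0$. Applying (8.9) to both terms gives
$$|\Delta_ig_u(x+e_i/V)-\Delta_ig_u(x)|\le Ce^{-\gamma u}(1+u^{-1/2})(n+1)^{-1/2}U(x)^2.$$

Return to a general $x\in E$ and to (8.7). If $k=0$, then $\partial_i\psi_{i,u}(x)=0$. If $k\ge1$, then $a_k-a_{k-1}$ is an average of the differences just estimated, with $n+1=k\ge Vx_i/2$. $\square$

*Proof of Theorem 3.3.* By Lemmas 7.1 and 7.3, $\pi_V$ is unique and
$$W(\delta_xP_t^V,\pi_V)+W(\delta_xP_t,\pi)\le CU(x)e^{-\gamma_0t}\tag{8.10}$$
for some $\gamma_0>0$.

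Let $f$ be 1-Lipschitz and $g_u=P_u^Vf$, so that $[g_u]\le Ce^{-\gamma u}$ and $\partial_u\Pi g_u=\Pi\mathcal A_Vg_u$. The function $\Pi g_{t-s}$ is absolutely continuous along the flow. The flow decreases every positive coordinate, so the derivative along it is computed with left partial derivatives. Thus, for every law $\nu$ on $E$ with a finite second moment, Dynkin's formula for $X$ gives
$$\nu P_t(\Pi f)-\nu(\Pi g_t)=\int_0^t\nu P_s\big(\mathcal A\Pi g_{t-s}-\Pi\mathcal A_Vg_{t-s}\big)\,ds.$$
Since $|\Pi f-f|\le\sqrt d/V$, Lemma 8.4 and (7.2) yield
$$|\nu P_t(f)-\nu(\Pi g_t)|\le C\nu(U^2)(V^{-1}+\varepsilon_V)+\sum_ir_i\int_0^t|\nu P_s(D_i\psi_{i,t-s})|\,ds.\tag{8.11}$$

Take $\nu=\pi$. By (8.5) and (8.7), the integrand is at most $Ce^{-\gamma(t-s)}/V$. By (8.10), $\pi(\Pi g_t)\to\pi_V(f)$ as $t\to\infty$. This proves (3.2).

Next take $\nu=\delta_x$ with $x\in E_V$, so that $\nu(\Pi g_t)=P_t^Vf(x)$. Use (8.6), Lemma 8.5 and the inequality $X_i(s)\ge x_ie^{-r_is}$. With $u=t-s$, the integrand in (8.11) is at most
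$$Ce^{-\gamma u}U(x)^2\Big(\frac{1+s}V+(1+u^{-1/2})\sqrt{\frac{x_ie^{-r_is}}V}\,\Big).$$
Integrating and decreasing $\gamma$, we obtain
$$W(\delta_xP_t^V,\delta_xP_t)\le CU(x)^{5/2}\Big(\frac{1+t}V+\varepsilon_V+e^{-\gamma t}V^{-1/2}\Big).\tag{8.12}$$

It remains to remove the factor $1+t$. If $e^{-\gamma_0t}\le V^{-1}$, then (3.3) follows from (3.2), (8.10) and the triangle inequality. Otherwise $V^{-1/2}<e^{-\gamma_0t/2}$, so $(1+t)/V\le Ce^{-\gamma_0t/4}V^{-1/2}$, and (3.3) follows from (8.12). $\square$

## 9 Proof of Theorem 3.4

(a) If all $c_i(0)$ vanish, the origin is absorbing for both processes, and uniqueness gives $\pi_V=\pi=\delta_0$. Otherwise $\pi\ne\delta_0$, so $\pi(x_j>0)=1$ for some $j$, as shown in the proof of Lemma 8.2. By that lemma, the $j$th marginal of $\pi$ is absolutely continuous.

The function $f(x)=\operatorname{dist}(x_j,V^{-1}\mathbb Z)$ is 1-Lipschitz and vanishes on $E_V$. The periodic function $\operatorname{dist}(\cdot,\mathbb Z)$ has mean $1/4$. Approximating the marginal density in $L^1$ by step functions, we get $V\pi(f)\to1/4$.

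(b) Here the constants may depend on $x$ and $t$. Choose $i$ with $x_i>0$ and put $z_V=(x_V)_ie^{-r_it}$. With probability at least some $p>0$ independent of $V$, the PDMP has no burst up to time $t$, and then $X_i(t)=z_V$.

Let $0<s<t\wedge1$. By (7.2), except on an event of probability at most $Cs$, the chain agrees on $[t-s,t]$ with the pure death chain started from $X_V(t-s)$. Counting the surviving initial molecules shows that $X_{V,i}(t-s)\ge x_ie^{-r_it}/2$ with probability tending to one. By (8.8), for every $\eta>0$,
$$\limsup_{V\to\infty}\mathbb P\big(|X_{V,i}(t)-z_V|<\eta V^{-1/2}\big)\le Cs+C\eta s^{-1/2}.$$
Choose $s$ and then $\eta$ so that the right side is less than $p/2$. For large $V$, every coupling then has $|X_V(t)-X(t)|\ge\eta V^{-1/2}$ with probability at least $p/2$.

(c) Take two proteins, each degraded at unit rate, that are produced together in bursts. Let $N=1$ and $c_1\equiv1$, let $\mu_1$ be the point mass at $(1,1)$, and let $\mu_1^V$ be the point mass at $V^{-1}\lfloor V\rfloor(1,1)$. Assumption 2.1 holds and $\varepsilon_V=O(V^{-1})$. The diagonal is invariant for $X$, so it carries $\pi$. The chain has a unique stationary law, since the origin is accessible from every state.

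In the stationary chain, the ages $s_k$ of past bursts form a unit-rate Poisson process. The difference of the two copy numbers is $\sum_k(B_k-B_k')$, where, given the ages, the variables $B_k,B_k'$ are independent binomials with parameters $\lfloor V\rfloor$ and $e^{-s_k}$. With probability $1-e^{-1}$, some $s_k$ lies in $[1,2]$. For the first such $k$, the conditional mean of $|B_k-B_k'|$ is at least $C^{-1}\sqrt V$. The other summands are conditionally independent of this one and centered. Jensen's inequality therefore gives $\pi_V(|x_1-x_2|)\ge C^{-1}V^{-1/2}$, whereas $\pi(|x_1-x_2|)=0$. $\square$

## References

[1] J. A. Adell and J. de la Cal. Approximating gamma distributions by normalized negative binomial distributions. *J. Appl. Probab.* 31 (1994).

[2] A. D. Barbour. Stein's method and Poisson process convergence. *J. Appl. Probab.* 25A (1988).

[3] M. Benaïm, S. Le Borgne, F. Malrieu and P.-A. Zitt. Quantitative ergodicity for some switched dynamical systems. *Electron. Commun. Probab.* 17 (2012).

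[4] A. Braverman. The prelimit generator comparison approach of Stein's method. arXiv:2102.12027.

[5] X. Chen and C. Jia. Limit theorems for generalized density-dependent Markov chains and bursty stochastic gene regulatory networks. arXiv:1909.00038.

[6] A. Chevallier and S. Engblom. Pathwise error bounds in multiscale variable splitting methods for spatial stochastic kinetics. arXiv:1607.00805.

[7] A. Crudu, A. Debussche, A. Muller and O. Radulescu. Convergence of stochastic gene networks to hybrid piecewise deterministic processes. *Ann. Appl. Probab.* 22 (2012), 1822–1859.

[8] N. Friedman, L. Cai and X. S. Xie. Linking stochastic dynamics to population distribution: an analytical framework of gene expression. *Phys. Rev. Lett.* 97 (2006).

[9] M. Gaillard and U. Herbach. Quantitative ergodicity for gene regulatory networks with transcriptional bursting. arXiv:2605.08345.

[10] A. Ganguly, D. Altintan and H. Koeppl. Jump-diffusion approximation of stochastic reaction dynamics: error bounds and algorithms. arXiv:1409.4303.

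[11] M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011).

[12] B. N. Huguet. Strong approximation and central limit theorems for multiscale stochastic gene networks. arXiv:2504.04768.

[13] T. Jahnke and M. Kreim. Error bound for piecewise deterministic processes modeling stochastic reaction systems. *Multiscale Model. Simul.* 10 (2012).

[14] T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. *Stochastic Process. Appl.* 6 (1978), 223–240.

[15] M. C. Mackey, M. Tyran-Kamińska and R. Yvinec. Dynamic behavior of stochastic gene expression models in the presence of bursting. arXiv:1301.1797.
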